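\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\U{{\bf U}}
\def\F{{\bf F}}
\def\HH{{\cal H}^\infty}
\def\T{{\cal T}}
\def\Y{{\cal Y}}
\def\ev{{\rm ev}}
\def\sgn{\mathop{\rm sgn}}
\def\dist{\mathop{\rm dist}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\title{Elliptic closed characteristics on possibly degenerate\\ compact convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma\subset\R^{2n}$, $n\ge2$, be a smooth compact convex hypersurface of positive curvature with finitely many geometrically distinct closed characteristics. We prove that at least $\min\{n,4\}$ of them are elliptic. No non-degeneracy, symmetry or non-resonance is assumed. The bound is optimal for $n\le4$.
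\end{abstract}

\section{Introduction and main results}

Let $\HH(2n)$, $n\ge2$, be the set of $C^\infty$ compact hypersurfaces in $\R^{2n}$ which enclose the origin and have positive definite second fundamental form. A {\it closed characteristic} on $\Sigma\in\HH(2n)$ is a solution $(\tau,x)$, $\tau>0$, of
\begin{equation}
\dot x=JN_\Sigma(x),\qquad x(t)\in\Sigma,\qquad x(\tau)=x(0),
\end{equation}
where $J$ is the standard symplectic matrix and $N_\Sigma$ is the outward normal with $N_\Sigma(x)\cdot x=1$. Closed characteristics with different images are {\it geometrically distinct}. We write $\T(\Sigma)$ for the set of these, each $x$ being taken with its minimal period $\tau_x$, and $x^k$ for the $k$-th iterate of $x$.

The {\it multipliers} of $x$ are the $2n-2$ eigenvalues of its linearized Poincar\'e map. One calls $x$ {\it elliptic} if they all lie on the unit circle $\U$, and {\it irrationally elliptic} if this map is conjugate to a direct sum of rotations by irrational multiples of $\pi$. The hypersurface is {\it non-degenerate} if no multiplier of any closed characteristic is a root of unity.

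For the multiplicity problem we refer to \cite{EkH}, \cite{LoZ}, \cite{WHL}, and to \cite{CGG1}, where \c Cineli, Ginzburg and G\"urel proved $^\#\T(\Sigma)\ge n$.

As for stability, an elliptic closed characteristic exists under pinching or symmetry conditions (\cite{Eke}, \cite{DDE}), while Shibata \cite{Shi} has constructed a $C^2$ convex hypersurface in $\R^4$ without one. Suppose now that $^\#\T(\Sigma)<+\infty$. In 2002, Long and Zhu \cite{LoZ} found one elliptic closed characteristic. In 2014, Hu and Ou \cite{HuO} found two, together with $[n/2]+1$ closed characteristics whose mean indices have pairwise irrational ratios. Li, Liu and Wang \cite{LLW} obtained two irrationally elliptic ones when $^\#\T(\Sigma)=n$, and this restriction was removed in \cite[Theorem D]{CGG2}. The results which go beyond two assume non-degeneracy. Under this assumption Liu and Ou \cite{LiO} obtained three in $\R^6$ (see also \cite[Corollary B]{CGG2}), and \cite[Corollary F]{CGG1} gives $n$ if moreover $^\#\T(\Sigma)=n$ and a non-resonance condition holds. It is pointed out in \cite{LiO} that the existence of a third elliptic closed characteristic is open in general, even in $\R^6$. Our main result is the following.

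\head{Theorem 1.1.} {\it If $\Sigma\in\HH(2n)$ and $^\#\T(\Sigma)<+\infty$, then $\Sigma$ carries at least $\min\{n,4\}$ geometrically distinct elliptic closed characteristics.}
\medskip

An ellipsoid $\sum\alpha_i(p_i^2+q_i^2)=1$ with all $\alpha_i/\alpha_j$, $i\ne j$, irrational has exactly $n$ closed characteristics. Thus Theorem 1.1 is optimal in $\R^6$ and $\R^8$. For $n\ge5$ the natural conjecture is that there are $n$ elliptic ones. We do not prove this, but the next theorem shows that only resonances can obstruct it. Here $\hat i(x)$ is the mean index of $x$.

\head{Theorem 1.2.} {\it Under the same assumptions there are $x_1,\dots,x_n\in\T(\Sigma)$ with $\hat i(x_i)/\hat i(x_j)\notin\Q$ for $i\ne j$. Each $x_i$ is irrationally elliptic unless $1/\hat i(x_i)=a/\hat i(x_j)+b/\hat i(x_l)$ for some $j,l\ne i$ and $a,b\in\Q^+$.}
\medskip

The first assertion of Theorem 1.2 is essentially contained in \cite{CGG1}. The second is a variant of \cite[Corollary F]{CGG1} which allows degeneracy. Note that we work in the smooth class, as in \cite{CGG1}, \cite{CGG2}, whereas \cite{HuO} needs only $C^2$. Note also that two of the four orbits in Theorem 1.1 are not claimed to be irrationally elliptic.

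To prove Theorem 1.1 we study closed curves of long period $T$ which solve (1.1) up to a total error $T^{-\gamma}$. We show that they cover $\Sigma$ with non-zero degree. We then show that this is impossible if one of four distinguished orbits has a multiplier off $\U$. The first step is in the spirit of Bramham's periodic approximations \cite{Bra} and of the characterization of Besse flows in \cite{GGM}. The second is modelled on Conley's isolating blocks \cite{Con}. Fully hyperbolic orbits were excluded in \cite{CGGM} by Floer theory. The orbits considered here have elliptic and degenerate directions, and need not be isolated as invariant sets.

Section 2 reviews the variational structure and the results of \cite{CGG1}. Section 3 carries out the first step. Section 4 contains the second step and the proofs of the theorems. The index formulae we use are collected in Section 5.

We write $\N$ and $\Q^+$ for the positive integers and the positive rationals, $\F_p=\Z/p\Z$, and $\lambda=\frac12Jz\cdot dz$. Positive constants are denoted by $C$.

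\section{Review of the variational structure, with further discussion}

From now on $^\#\T(\Sigma)<+\infty$. Let $j$ be the gauge function of $\Sigma$, let $H=j^2/2$, and let $H^*$ be the Legendre transform of $H$. The flow $\varphi^t$ of $J\nabla H$ commutes with dilations and restricts to (1.1) on $\Sigma$. Let $\Lambda$ be the space of loops $\zeta\in H^1(\R/T\Z,\R^{2n})$ with ${\cal A}(\zeta)=\int_\zeta\lambda>0$, modulo translations and dilations. Put
\begin{equation}
\Psi(\zeta)=\frac{T}{{\cal A}(\zeta)}\int_0^TH^*(-J\dot\zeta)\,dt,\qquad X^c=\{\Psi<c\}\subset\Lambda .
\end{equation}
Up to rescaling time, this is independent of $T$.

We recall the standard properties of this dual action functional (cf.\ \cite{EkH}, \cite{Eke}). It is $S^1$-invariant and satisfies the Palais--Smale condition. Its critical circles correspond to the iterates $x^k$, with critical value $k\tau_x$ and Morse index $i(x,k)-n\ge0$, where $i(x,k)$ is the Maslov-type index. Below any given level, minimizing over all but finitely many Fourier modes reduces $\Psi$ equivariantly to finite dimensions. Hence the Smith inequality and the localization theorem \cite{Bre} apply. The fixed point set of $\Z_p\subset S^1$ in $X^c$ is a copy of $X^{c/p}$.

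Fix an even $M\in\N$ such that every multiplier which is a root of unity has order dividing $M$. Write the other multipliers of $x$ on $\U$ as $e^{\pm2\pi\sqrt{-1}\theta_{x,a}}$, $1\le a\le m_x$, with the signs chosen as in Section 5. Then $m_x\le n-1$. If $S$ is the critical circle of $x^k$ and $c=k\tau_x$, the {\it critical module} is $C_*(x^k)=H_*(X^c\cup S,X^c)$. We call $x^k$ {\it visible} if $C_*(x^k;\Q)\ne0$. Gromoll--Meyer theory gives the following.

\head{Lemma 2.1.} (cf.\ \cite{GrM}, \cite[Section 3]{WHL}) {\it The module $C_*(x^k)$ is computed, through the Wang sequence, from the critical groups of $\Psi$ on a slice to $S$ and the action of the generator of $\Z_k$ on them. These groups are finitely generated. After shifting degrees by the Morse index, the groups and the action depend only on $x$ and $\gcd(k,M)$.}
\medskip

In particular, the modules $C_*(x^k)$ have bounded rank and Euler characteristic zero, and a module of rank two lies in two adjacent degrees. For all but finitely many primes $p$, every invisible $x^k$ has $C_*(x^k;\F_p)=0$.

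\head{Definition 2.2.} A sequence $T\to\infty$ is {\it recurrent} if for every $x\in\T(\Sigma)$ there are $k_x\in M\N$ with $k_x\tau_x-T\to0$ and $\dist(k_x\theta_{x,a},\Z)\to0$ for all $a$. We then put $X_\pm=X^{T\pm\epsilon}$, where $\epsilon\to0$ exceeds all $|k_x\tau_x-T|$.
\medskip

This is the situation of the common index jump theorem of \cite{LoZ}. By Section 5, $k_x\hat i(x)=e_x+o(1)$ with $e_x$ an even integer. For bounded $l$ and large $T$, (5.2) and (5.3) show that $C_*(x^{k_x+l})$ lies in degrees $e_x+O(1)$, and that these degrees are
\begin{equation}
\ge e_x\ \ {\rm if}\ l\ge1,\qquad \le e_x-1\ \ {\rm if}\ l\le0,\qquad \ge e_x-2n\ \ {\rm if}\ l=0 .
\end{equation}
Formula (5.2) also gives
\begin{equation}
i(x,k_x-1)\le e_x-i(x,1)-2 .
\end{equation}

The next theorem is proved in \cite{CGG1} for symplectic homology, using the Smith inequality as in \cite{She}. We need it for $\Psi$ and for odd primes, so we transcribe the argument. The empty set counts as a sphere of dimension $-1$.

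\head{Theorem 2.3.} (cf.\ \cite{CGG1})
{\it (i) For every regular value $c$, the set $X^c$ is a homology sphere over $\Q$ and over every $\F_p$, of one and the same odd dimension.

(ii) Distinct visible iterates have distinct periods. The dimension of $X^c$ increases by two at these periods and is otherwise constant.

(iii) Exactly $n$ elements $x_1,\dots,x_n$ of $\T(\Sigma)$ have a visible $M$-th iterate. They have a common ratio $\hat i(x)/\tau_x$, and the ratios of their periods are irrational. Far out in a recurrent sequence, $e=e_{x_i}$ does not depend on $i$, and $X_-$ and $X_+$ have dimensions $e-2n-1$ and $e-1$.}

\head{Proof.} (i) Fix $\zeta_0\in\Lambda$ and $c_0>\Psi(\zeta_0)$, and normalize loops by ${\cal A}=1$. Given $\zeta\in X^c$ and $s\in[0,1]$, run through $(1-s)\zeta$ during the fraction $c/(c+c_0)$ of the period, and through $s\zeta_0$ during the rest. The resulting loop lies in $X^{c+c_0}$. For $s=0$ this map is homotopic to the inclusion, by increasing the fraction to $1$. So $X^c\subset X^{c+c_0}$ is zero on reduced homology. Consequently $\tilde H_q(X^c)$ embeds in $H_q(X^c,X^{c-c_0})$ for large $c$, and is a quotient of $H_{q+1}(X^{c+c_0},X^c)$.

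It follows that $b(c)=\dim\tilde H_*(X^c;\F_p)$ is bounded. By the Smith inequality $b(pc)\ge b(c)$, so $b$ equals its maximum at all regular values in some arbitrarily long intervals. The return times of a linear flow on a torus have bounded gaps. Hence there is a recurrent sequence along which $b(T+\epsilon)=\max b$.

Along any recurrent sequence, suppose $\tilde H_q(X_+)\ne0$. Then $C_q(x^{k_x+l})\ne0$ and $C_{q+1}(y^{k_y+l'})\ne0$ for some $x,y$ and bounded $l\le0<l'$. So $e_x-e_y$ is bounded, which for large $T$ forces $\hat i(x)/\tau_x=\hat i(y)/\tau_y$ and $e_x=e_y$. By (2.2), $q=e_y-1$ is odd. The reduced Euler characteristic of every $X^c$ is $-1$. Hence $b\equiv1$, and (i) follows from the universal coefficient theorem.

(ii) By (i), the sum of the rational critical modules on one level has rank at most two, so at most one of them is non-zero. Let $a$ and $a'$ be the dimensions just below and just above the level. If $a=a'$, the inclusion is an isomorphism on rational homology by the Gysin sequence, since $S^1$ acts with finite isotropy. Otherwise the relative homology lies in the degrees $a+1$ and $a'$. These are adjacent, so $a'=a+2$.

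(iii) If $x^k$ is visible, so is $x^{k+lM}$ for all $l\in\N$. Then (ii) shows that the dimension of $X^c$ is $c\,\hat i(x)/\tau_x+O(1)$. So all such $x$ have the same ratio $\hat i(x)/\tau_x$ and the same $e_x=e$. By the proof of (i), $X_+$ has dimension $e-1$.

Let $y$ minimize $\Psi$. It is visible, hence unique by (ii). Its critical group on a slice lies in degree $0$, and $i(y,1)=n$. By Lemma 2.1, $y^{k_y-1}$ is the last visible iterate below $T-\epsilon$, and $X_-$ has dimension $i(y,k_y-1)-n+1$. By (2.3) this is at most $e-2n-1$, and the last inequality in (2.2) gives equality. Hence exactly $n$ of the $x^{k_x}$ are visible. If two of these $x$ had commensurable periods, two visible iterates would have the same period. \qed

Put $\omega_i=1/\tau_{x_i}$, $m_i=m_{x_i}$ and $\theta_{i,a}=\theta_{x_i,a}$. The next proof compares two opposite index jumps, as in \cite{LoZ} and \cite{HuO}.

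\head{Lemma 2.4.} {\it Let $\xi:\R\to\R$ be $\Q$-linear with $\xi(\omega_i)=0$. If no term below vanishes, then}
\begin{equation}
\sum_{a=1}^{m_i}\sgn\xi(\omega_i\theta_{i,a})=\sum_{j\ne i}\sgn\xi(\omega_j).
\end{equation}

\head{Proof.} Let $\beta$ run over the numbers $1/\tau_x$ and $\theta_{x,a}/\tau_x$. By Kronecker's theorem there are $T\in M\tau_{x_i}\N$ tending to infinity, and $t\to0^+$, with $T\beta\equiv t\xi(\beta)+o(t)$ modulo $M$ for all $\beta$. This sequence is recurrent. The iterate of $x_j$ in $X_+\setminus X_-$ lies below that of $x_i$ exactly when $\xi(\omega_j)>0$. By Theorem 2.3, the lower degree of $C_*(x_i^{k_{x_i}};\Q)$ is therefore $e-n-1$ plus the right side of (2.4). By Lemma 2.1 and (5.2), it is also $e$ plus the left side plus a constant. So the difference of the two sides does not depend on $\xi$. It is odd in $\xi$, hence zero. \qed

We call $x$ {\it one-sided} if some $\Q$-linear $\xi:\R\to\R$ satisfies $\xi(1)=0$ and $\xi(\theta_{x,a})>0$ for all $a$. Such a $\xi$ may be taken with rational values. Let $W$ be the $\Q$-span of $\omega_1,\dots,\omega_n$, and $d=\dim_\Q W\ge2$. The $\omega_j$ lie on distinct rays of $W\otimes_\Q\R$ and generate a pointed cone. We call $i$ {\it extreme} if $\omega_i$ spans an extreme ray of this cone. These rays span $W\otimes_\Q\R$.

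\head{Corollary 2.5.} {\it Suppose $\omega_i\notin\Q^+\omega_j+\Q^+\omega_l$ for all $j,l\ne i$. Then $x_i$ is irrationally elliptic, and for each $a$ there is $j\ne i$ with
\begin{equation}
\omega_i\theta_{i,a}\in\Q\,\omega_i+\Q^+\omega_j .
\end{equation}
This applies to every extreme $i$, and in that case $x_i$ is one-sided.}

\head{Proof.} No two of the linear forms $\xi\mapsto\xi(\omega_j)$ in (2.4) are negatively proportional. So the jumps of the right side across their kernels add up to $2(n-1)$. The left side has at most $n-1$ terms. It must therefore have exactly $n-1$, matching those on the right up to positive factors. This gives (2.5). In particular no $\theta_{i,a}+\theta_{i,b}$ is rational, so all multipliers are Krein definite and $x_i$ is irrationally elliptic. If $i$ is extreme, choose $\xi$ with $\xi(\omega_i)=0$ and $\xi(\omega_j)>0$ for $j\ne i$, and use the map $t\mapsto\xi(\omega_it)$. \qed

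\section{Closed pseudo-orbits and the evaluation map}

\head{Definition 3.1.} A $T$-periodic function $\chi:\R\to\R^{2n}$ is a {\it $\delta$-orbit} if $|j(\chi)-1|\le\delta$ and the total variation of $\chi(t)-\int_0^tJ\nabla H(\chi)$ over a period is at most $\delta$. Let $Y(T,\delta)$ be the space of continuous loops $\R/T\Z\to\Sigma$ which are uniformly $\delta$-close to a $\delta$-orbit, with the uniform topology. Define $\ev:Y(T,\delta)\to\Sigma$ by $\ev(\zeta)=\zeta(0)$.
\medskip

Let ${\rm var}[t,t']$ be the above variation on $[t,t']$. For bounded $s\ge0$, Gronwall's inequality gives
\begin{equation}
|\chi(t+s)-\varphi^s(\chi(t))|\le C\,{\rm var}[t,t+s].
\end{equation}
So the errors in consecutive unit time steps add up to $O(\delta)$ over a whole period, however large $T$ is. Let $[\Sigma]$ denote the generator of $H^{2n-1}(\Sigma)$.

\head{Proposition 3.2.} {\it Suppose $d\le3$. There are $\gamma>0$, a sequence $T\to\infty$ and primes $p=p(T)$ such that $\ev^*[\Sigma]\ne0$ in $H^{2n-1}(Y(T,T^{-\gamma});\F_p)$.}
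\medskip

The proof needs three lemmas. We write $k_j=k_{x_j}$.

\head{Lemma 3.3.} {\it Suppose $d\le3$. After renumbering, the index $1$ is extreme, and there are $\gamma_0>0$, a recurrent sequence for which we may take $\epsilon=T^{-\gamma_0}$, and primes $p\to\infty$ with the following property. The prime $p$ divides $k_1$, but it divides none of $k_2,\dots,k_n$ and none of the integers $h_a$ nearest to $k_1\theta_{1,a}$.}

\head{Proof.} Choose a basis $\beta=(\beta_1,\dots,\beta_d)$ of $W$ with $\omega_j=w_j\cdot\beta$ and $w_j\in M\Z^d$. By Dirichlet's theorem, for each large $R$ there is $v(R)\in\Z^d\setminus\{0\}$ with $|v(R)|\le CR$ and $\dist(v(R),\R\beta)\le CR^{-1/2}$. The line $\R\beta$ is irrational, so $v'=v(R)$ and $v''=v(2R)$ are linearly independent for a sequence $R\to\infty$. Put
$$D_{ij}=(w_i\cdot v')(w_j\cdot v'')-(w_i\cdot v'')(w_j\cdot v'),\qquad i\ne j .$$

If $d=2$, no $D_{ij}$ vanishes. If $d=3$, then $D_{ij}=0$ means that $v'\times v''$ lies in the plane spanned by $w_i$ and $w_j$. For large $R$ this happens for at most one such plane. Otherwise, along a subsequence, a fixed non-zero integer vector would be orthogonal to $v'$, and in the limit to $\beta$. Some extreme $w_i$ lies outside that plane. So in both cases, after renumbering and passing to a subsequence, $1$ is extreme and all $D_{1j}\ne0$.

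Since $|D_{1j}|\le CR^2$, there is a prime $p\in[R^{1/8},2R^{1/8}]$ dividing no $D_{1j}$. Choose integers $0\le a,b<p$, not both zero, such that $v=av'+bv''$ satisfies $p\mid w_1\cdot v$. Then $p\nmid w_j\cdot v$ for $j\ne1$. After changing the sign of $v$ if necessary, $|v-T_0\beta|\le CpR^{-1/2}$ for some $0<T_0\le CpR$, and $T_0\to\infty$.

By Dirichlet's theorem again, there is $1\le l<p$ such that, for $T=lT_0$, all the numbers $T/(M\tau_x)$ and $T\theta_{x,a}/\tau_x$ are within $Cp^{-1/Q}$ of integers, where $Q$ is their number. As $T\le CR^{5/4}$, we get a recurrent sequence with a polynomial rate. Since $lpR^{-1/2}\to0$, we have $k_j=l\,w_j\cdot v$, which gives the assertions about the $k_j$. Finally, by (2.5), $h_a=ck_1+c'k_j$ for some $j\ne1$ and fixed rationals $c$ and $c'\ne0$. Hence $p\nmid h_a$ for large $p$. \qed

The second lemma is of Birkhoff--Lewis type.

\head{Lemma 3.4.} {\it Let $1$ be extreme. For every $L$ there are coordinates $(\vartheta,y)\in\R/\tau_{x_1}\Z\times\C^{n-1}$ on $\Sigma$ near $x_1=\{y=0\}$ in which (1.1) reads}
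$$\dot\vartheta=1+O(|y|^L),\qquad \dot y_a=2\pi\sqrt{-1}\,\omega_1\theta_{1,a}\,y_a+O(|y|^L).$$

\head{Proof.} Let $g$ be the Poincar\'e map. Its linear part is $A={\rm diag}(e^{2\pi\sqrt{-1}\theta_{1,a}})$. We claim that its Birkhoff normal form is linear to every order. If not, then in suitable symplectic coordinates
$$g=A\circ({\rm id}+J\nabla P+O(|y|^l)),$$
where $P\ne0$ is an $A$-invariant homogeneous polynomial of degree $l\ge3$. Choose the sign $\pm$ so that $\pm P$ takes a positive value. Since $x_1$ is one-sided, the closure of $\{A^k\}$ contains the Hamiltonian flow $\varphi_Q^t$ of the positive definite form $Q=\pi\sum\xi(\theta_{1,a})|y_a|^2$. In particular $P$ and $Q$ Poisson commute.

Fix a small $s>0$. Choose $k\to\infty$ with $A^k\to\varphi_Q^{\mp s}$, and define $\rho$ by $\rho^{l-2}=s/k$. Then $\rho^{-1}g(\rho y)=A\varphi_P^{s/k}(y)+o(1/k)$ in $C^1$ on compact sets. Hence $\rho^{-1}g^k(\rho y)$ converges in $C^1$ on compact sets to $\varphi_K^{\mp s}$, where $K=Q\mp P$.

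The function $K$ has a strict local minimum at $0$, takes negative values, and satisfies $lK-y\cdot\nabla K=(l-2)Q$. By the mountain pass theorem, every function which is $C^1$-close to $K$ on a large ball has a critical point there away from $0$. For small $s$ and large $k$ this applies to the generating function of $\rho^{-1}g^k(\rho\,\cdot)$ divided by $\mp s$. So $g$ has non-trivial periodic orbits in every neighbourhood of $0$. This contradicts $^\#\T(\Sigma)<+\infty$ and proves the claim.

Thus $g=A+O(|y|^L)$ in suitable symplectic coordinates. Slide the section along the flow so that $\lambda$ restricts to $\lambda_0=\frac12Jy\cdot dy$. The differential of the return time is then $2(g^*\lambda_0-\lambda_0)=O(|y|^L)$. So the flow box coordinates, composed with the inverse of the linear flow, close up to order $L$ after time $\tau_{x_1}$. Patching with a cut-off function gives the lemma. \qed

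We now fix the sequence of Lemma 3.3 and put $\delta=\sqrt\epsilon$. The group $G=\Z_p$ acts on loops by the time shift $T/p$. Constants do not depend on $T$.

\head{Lemma 3.5.} {\it There are a $G$-invariant open set $\Y\subset X_+$ containing the critical points in $X_+\setminus X_-$, an equivariant map $\pi:\Y\to Y(T,C\delta)$, and an equivariant flow on $\Lambda$, with the following properties. The map $\pi$ sends critical points to the corresponding closed characteristics. The flow fixes the critical points, does not increase $\Psi$, and its time-one map $\eta$ sends $X_+$ into $X_-\cup\Y$.}

\head{Proof.} Normalize loops by $\varrho(\zeta)=1$, where $\varrho(\zeta)^2=\frac2T\int_0^TH^*(-J\dot\zeta)$. On loops modulo translations use the norm
$$\|\zeta\|={\rm diam}\,\zeta(\R)+T^{-1/2}\|\dot\zeta\|_{L^2}.$$
The function $\varrho$ is Lipschitz for this norm, uniformly in $T$. Let ${\cal K}$ be the set of normalized loops with $|\Psi-T|\le\epsilon$ at which the dual norm of $d\Psi$ is at most $\delta$.

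A partition of unity and averaging over $G$ give a locally Lipschitz, equivariant vector field $V$, homogeneous of degree one and zero at critical points, with $\|V\|\le\varrho$ and $d\Psi(V)\le0$. We can require $d\Psi(V)\le-\delta/2$ at the normalized loops outside ${\cal K}$ with $|\Psi-T|\le\epsilon$. Within time $5\delta$, a trajectory starting in $X_+$ either enters $X_-$ or meets ${\cal K}$, and it moves by $O(\delta)$. So we take the flow of $5\delta V$, and let $\Y$ be the open $C\delta$-neighbourhood of ${\cal K}$ in $X_+$.

Let $\zeta\in{\cal K}$. Put $z=\nabla H^*(-J\dot\zeta)$ and $c=\Psi(\zeta)/T=1+O(\epsilon/T)$. Then $\dot\zeta=J\nabla H(z)$ and
$$d\Psi(\zeta)\zeta_1=\frac T{{\cal A}(\zeta)}\int_0^TJ(z-c\zeta)\cdot\dot\zeta_1\,dt,\qquad \frac T{{\cal A}(\zeta)}=2c .$$
By the Hahn--Banach and Riesz theorems, $z-c\zeta=z_1+z_2$, where $z_1$ is periodic with total variation $O(\delta)$ and $\|z_2\|_{L^2}=O(\delta T^{-1/2})$. Put $\chi=c\zeta+z_1=z-z_2$. Since $\nabla H$ is Lipschitz, the variation in Definition 3.1 is at most
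$$O(\delta)+C\|z_2\|_{L^1}+|c-1|\,\|\dot\zeta\|_{L^1}=O(\delta).$$
By (3.1), $j(\chi)$ is constant up to $O(\delta)$. The mean of $j(z)^2=2H^*(-J\dot\zeta)$ is $1$, so $j(\chi)=1+O(\delta)$. Thus $\chi$ is a $C\delta$-orbit, and a translate of $\zeta$ is uniformly $O(\delta)$-close to it.

The last statement extends to every $\zeta\in\Y$. To choose the translate canonically, take the one which minimizes $\int_0^TH(\zeta)$. It is still $O(\delta)$-close to $\chi$, because $H$ is uniformly convex and $\int_0^T\nabla H(\chi)=O(\delta)$. Let $\pi(\zeta)$ be its radial projection to $\Sigma$. \qed

\head{Proof of Proposition 3.2.} It suffices to prove $\pi^*\ev^*[\Sigma]\ne0$ for large $T$, and to take $\gamma<\gamma_0/2$. We use coefficients $\F_p$. The ring $H^*(BG)$ is generated by classes $\kappa_1,\kappa_2$ of degrees $1,2$, with $\kappa_1^2=0$. Let $S$ be the critical circle of $x_1^{k_1}$. It is fixed by $G$, since $p\mid k_1$.

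{\it Step 1. An equivariant lift of $\pi^*\ev^*[\Sigma]$.} Let $\rho=\sqrt\delta$. Apply Lemma 3.4 with $L$ so large that $T\rho^L=o(\rho)$, and put $N_\rho=\{|y|\le\rho\}$. Let $G$ act on these tubes by
$$R(\vartheta,y)=\big(\vartheta,(e^{2\pi\sqrt{-1}h_a/p}y_a)_a\big).$$
By (3.1), a loop $\zeta\in Y(T,C\delta)$ which meets $N_{2\rho}$ follows the linear flow of Lemma 3.4 for a whole period, with error $o(\rho)$. Hence the points $R^{-l}\zeta(lT/p)$, $0\le l<p$, differ from $\zeta(0)$ by $o(1)$ in $\vartheta$ and by $o(\rho)$ in $y$.

Send $\zeta$ to the average of these points, and then collapse the complement of the interior of $N_\rho$. Send all other loops to the base point. This is a continuous equivariant map $Y(T,C\delta)\to N_\rho/\partial N_\rho$. It is homotopic to $\ev$ followed by the collapse. Pulling back the equivariant orientation class gives a lift ${\bf c}\in H_G^{2n-1}(\Y)$ of $\pi^*\ev^*[\Sigma]$. If $\alpha$ is a suitable generator of $H^1(S)$, then
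\begin{equation}
{\bf c}|_S=h_1\cdots h_{n-1}\,\kappa_2^{n-1}\alpha,\qquad h_1\cdots h_{n-1}\ne0\ \ {\rm in}\ \F_p .
\end{equation}

{\it Step 2. An operator.} Define an operator $O$ on $H_G^*(X_+,X_-)$ as follows. Restrict to $(\Y,\Y\cap X_-)$, multiply by ${\bf c}$, pass by excision to $(X_-\cup\Y,X_-)$, and pull back by $\eta$. This operator is $H^*(BG)$-linear up to sign. The same recipe defines compatible operators on ordinary cohomology and on every pair of $G$-invariant subsets of $X_+$ which the flow maps into themselves, provided the smaller one contains the part of the larger one lying in $X_-$.

The critical circles in $X_+^G\setminus X_-^G$ correspond to the $x^{k_x/p}$ with $p\mid k_x$. For large $p$ we have $k_x/p\in M\N$. By Lemmas 2.1 and 3.3, only $S$ has a non-zero critical module over $\F_p$. So, with $Z=(X^{\Psi(S)})^G$, the restrictions
$$H_G^*(X_+^G,X_-^G)\longrightarrow H_G^*(Z\cup S,X_-^G)\longleftarrow H_G^*(Z\cup S,Z)$$
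are isomorphisms commuting with $O$. As $x_1^{k_1/p}$ is non-degenerate and visible, the last group is free over $H^*(BG)$ on a Thom class ${\bf t}$ and on $\alpha{\bf t}$. The degree of ${\bf t}$ is even by Theorem 2.3. On this pair $\eta$ is homotopic to the identity, so $O$ is multiplication by (3.2).

{\it Step 3. Localization.} By Theorem 2.3, $H^*(X_+,X_-)$ has one generator in the even degree $e-2n$ and one in degree $e-1$. Restriction to the fixed point set is an isomorphism on $H^*_G$ in high degrees, where the dimension is two by Step 2. So the spectral sequence of the Borel construction degenerates. Thus $H_G^*(X_+,X_-)$ is free over $H^*(BG)$ on lifts of the two generators, and the restriction is injective.

Let ${\bf b}$ be the lift of the lower generator. By parity and injectivity, $\kappa_1{\bf b}$ restricts to a non-zero multiple of some $\kappa_1\kappa_2^s{\bf t}$. By (3.2), $\kappa_1O({\bf b})\ne0$. If $\pi^*\ev^*[\Sigma]$ were zero, $O({\bf b})$ would vanish in ordinary cohomology. It would then be a multiple of $\kappa_1\kappa_2^{n-1}{\bf b}$, so that $\kappa_1O({\bf b})=0$. This is a contradiction. \qed

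\section{Proofs of Theorems 1.1 and 1.2}

We first construct almost conserved quantities near a fixed point. A degenerate fixed point may be infinitely flat, so errors must be measured by the displacement and not by the distance to the fixed point. The construction is related to modulated Fourier expansions \cite{HLW} and to interpolating vector fields \cite{GeV}.

Let $f$ be a smooth symplectic germ fixing $0\in\R^{2n-2}$. Put $A=Df(0)$ and $\Delta(y)=f(y)-y$. Define $F$ by $f^*\lambda-\lambda=dF$, $F(0)=0$, and put $S(y)=\int_{[y,f(y)]}\lambda-F(y)$. A direct computation gives
\begin{equation}
dS=-\tfrac12J\Delta\cdot(I+Df)\,dy .
\end{equation}
Assume that the group $\Gamma\subset\U$ generated by the numbers $\mu/|\mu|$, with $\mu$ an eigenvalue of $A$, is torsion free. Then $\Gamma$ is free, and the argument can be chosen as a homomorphism $\arg:\Gamma\to\R$. Put $\ell(\mu)=\log|\mu|+\sqrt{-1}\arg(\mu/|\mu|)$ and $\phi_s(\mu)=(e^{s\ell(\mu)}-1)/(\mu-1)$. Both extend holomorphically to a neighbourhood of any finite subset of the group generated by the eigenvalues. Let $q(b)$ be the symplectic area between the arc $\phi_s(A)b$, $0\le s\le1$, and its chord. It is a quadratic form in $b$.

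\head{Lemma 4.1.} {\it For every $L\ge2$ there is a smooth function $E$ near $0$ such that, as $y\to0$,}
$$E\circ f-E=O(|\Delta|^L),\qquad E=S+q(\Delta)+o(|\Delta|^2).$$

\head{Proof.} Consider the algebra of polynomials in $(a,b)\in\R^{2n-2}\times\R^{2n-2}$ modulo terms of degree $\ge L$. For $y$ near $0$, let $\Phi_y$ be its automorphism given by composition with
$$(a,b)\mapsto\big(b+f(y+a)-f(y),\,b\big).$$
The spectrum of $\Phi_y$ lies in a union ${\cal O}$ of small disjoint discs, centred at the products of fewer than $L$ eigenvalues of $A$. If the discs are small, then $\ell(\mu\mu')=\ell(\mu)+\ell(\mu')$ whenever $\mu,\mu',\mu\mu'\in{\cal O}$.

The real operators $\Phi_y^s=\exp(s\ell(\Phi_y))$ depend smoothly on $(s,y)$, and they are algebra automorphisms. Indeed, on the generalized eigenspace of $\mu$, the operator $\Phi^s_y$ is $e^{s\ell(\mu)}$ times the $s$-th power of the unipotent part of $\Phi_y$. That power is an automorphism, and the generalized eigenspaces of $\mu$ and $\mu'$ multiply into that of $\mu\mu'$.

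Put $c_y(s)=y+(\Phi_y^sa)(0,\Delta(y))$, using representatives of degree less than $L$. Then $c_y(0)=y$ and $c_y(1)=f(y)$. Since $\Phi_y^{s+1}a=\Phi_y^s(\Phi_ya)$, and $\Phi^s_y$ is an automorphism fixing $b$,
\begin{equation}
c_y(s+1)=f(c_y(s))+O(|\Delta(y)|^L)
\end{equation}
in $C^1$ on bounded $s$-intervals.

The function $c_{f(y)}(s)-c_y(s+1)$ solves a linear differential equation with constant coefficients, of some fixed order $l$, whose characteristic roots lie in $\ell(\overline{\cal O})$. The exponential function is injective on this compact set. So a solution is determined by its values at $s=0,\dots,l-1$, with bounds that are uniform by compactness. By (4.2) these values are $O(|\Delta(y)|^L)$. Hence $c_{f(y)}=f\circ c_y+O(|\Delta(y)|^L)$ in $C^1[0,1]$.

Define $E(y)=\int_{c_y|_{[0,1]}}\lambda-F(y)$. The first estimate follows from $\int_{f\circ c_y}\lambda-\int_{c_y}\lambda=F(f(y))-F(y)$. The second follows from $c_y(s)=y+\phi_s(A)\Delta(y)+o(|\Delta(y)|)$, which also holds in $C^1[0,1]$. \qed

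\head{Proposition 4.2.} {\it Suppose that some $x\in\{x_1,\dots,x_n\}$ is one-sided and not elliptic, and that at most two of its multipliers, counted with multiplicity, are roots of unity. Let $\gamma>0$. Then, for all large $T$, the integral class $\ev^*[\Sigma]$ vanishes on $Y=Y(T,T^{-\gamma})$.}

\head{Proof.} Put $\delta=T^{-\gamma}$ and $v=\delta^{1/3}$. We shall fix a small $r>0$. The constants in $O(\cdot)$ and $C$ do not depend on $r$ unless they multiply $\delta$ or $v^L$. The symbol $o(\cdot)$ refers to fixed $r$.

{\it Step 1. Coordinates and almost conserved quantities.} Let $g$ be the Poincar\'e map of $x$. Take $f=g^k$, with $k\in M\N$ such that $\Gamma$ is torsion free. There is an $A$-invariant symplectic splitting $V_u\oplus V_z\oplus V_w$ with the following properties.
\begin{itemize}
\item $V_u$ has dimension $0$ or $2$, and $A$ is unipotent on it. We choose linear symplectic coordinates in which $\|A-I\|\le r^2$ on $V_u$.
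\item On $V_z$, $A$ is the sum of the rotations by $2\pi k\theta_{x,a}$. Indeed these eigenvalues are Krein definite, because $x$ is one-sided.
\item $V_w=V^+\oplus V^-\ne0$, where $A$ expands $V^+$ and contracts $V^-$. It has no negative eigenvalue, since $-1\notin\Gamma$.
\end{itemize}
As coordinates near $0$ we use the $V_u$-component $u$ of $y$, and the components $z\in V_z$ and $w=(w^+,w^-)\in V_w$ of $\Delta(y)$. Put $\sigma(u)=S(u,0,0)$, and let $X(u)\in V_u$ be the value of $\Delta$ at $(u,0,0)$. By (4.1), near $0$,
\begin{equation}
X=(I+O(r^2))J\nabla\sigma,\qquad \|\sigma''\|\le Cr^2 .
\end{equation}
So $0$ is an isolated critical point of $\sigma$. Moreover $|\Delta|$ is comparable to $|X(u)|+|z|+|w|$, and $f$ acts on $u$ and $w$ by
\begin{equation}
u\mapsto u+X(u)+o(|\Delta|),\qquad w\mapsto Aw+o(|\Delta|).
\end{equation}

Since $x$ is one-sided, there is a homomorphism $\xi:\Gamma\to\Z$ which is positive on all $e^{2\pi\sqrt{-1}k\theta_{x,a}}$. Choose $L$ with $Tv^L=o(v^2)$. Let $E$ and $E'$ be given by Lemma 4.1 for the choices $\arg$ and $\arg+2\pi\xi$. The corresponding forms $q$ split over the three summands. On $V_u$ they coincide and have norm $O(r^2)$. On a plane of $V_z$ with chosen argument $t$, the form is $|b|^2(t-\sin t)/(8\sin^2(t/2))$. By (4.1), $S=\sigma(u)+O(|z|^2+|w|^2)+o(|\Delta|^2)$. Therefore
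\begin{equation}
\begin{split}
E&=\sigma(u)+O(r^2|X(u)|^2+|z|^2+|w|^2)+o(|\Delta|^2),\\
E'-E&=Q(z)+O(|w|^2)+o(|\Delta|^2),
\end{split}
\end{equation}
with $Q$ positive definite on $V_z$.

{\it Step 2. A block in the degenerate plane.} Suppose $\dim V_u=2$. We claim that $\nabla\sigma$ has non-zero index at $0$. Up to sign, this index is the fixed point index of $f$. The latter is, up to sign, the Euler characteristic of the critical groups of $\Psi$ on a slice at $x^k$. To see this, perturb $\Sigma$ to be non-degenerate. The critical points on the slice then correspond to the fixed points of the perturbed map, and the parity of the Morse index determines the sign of $\det(I-Df)$. Now the nullity on the slice is at most two, so the critical groups lie in a single degree. They are non-zero over $\Q$ because $x^k$ is visible. This proves the claim.

By \cite{Pri}, an isolated critical point of a smooth function on a surface is either a local extremum, or the function is topologically equivalent near it to ${\rm Re}\,z^l$, where $1-l$ is the index. Consider the second case, in which $l\ge2$. In a small closed topological disc ${\cal D}$, the set $\{\sigma=0\}$ consists of $2l$ branches running from $0$ to $\partial{\cal D}$. They are alternately outgoing and incoming for the flow of $J\nabla\sigma$. Number them cyclically, starting with an outgoing one.

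Let $p_j$ be the first point of the $j$-th branch at which $|\nabla\sigma|=v$. Let $\Gamma_j$ be the gradient line through $p_j$, continued in both directions until it meets $\partial{\cal D}$. It meets $\{\sigma=0\}$ only at $p_j$, and it separates $0$ from the rest of that branch. Fix a smaller open disc ${\cal D}'$ about $0$ with closure in the interior of ${\cal D}$. Let $B$ be the set of $u\in{\cal D}'$ which satisfy $|\sigma(u)|<rv^2$ and lie on the same side of every $\Gamma_j$ as $0$. Then
\begin{equation}
|\nabla\sigma|\le2v\quad{\rm on}\ \overline B .
\end{equation}
Indeed, suppose $|\sigma(u)|\le rv^2$ and $|\nabla\sigma(u)|>2v$. The gradient line through $u$ reaches $\{\sigma=0\}$ within distance $rv$, at a point where $|\nabla\sigma|>v$. This point lies beyond some $p_j$. Gradient lines do not cross, so $u$ lies beyond $\Gamma_j$.

By (4.6), $B$ shrinks to $0$ with $v$. Its boundary lies in $\{|\sigma|=rv^2\}$ and in the {\it gates} $\Gamma_j\cap\{|\sigma|\le rv^2\}$, each of which is within $2rv$ of $p_j$. Let $\beta_1$ be a continuous function on ${\cal D}$ which vanishes exactly on the union of the first and third branches and changes sign across it. Define $\beta_2$ in the same way from the second and fourth branches. Then $(\beta_1,\beta_2)$ vanishes only at $0$, with local degree $\pm1$.

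If $0$ is an extremum, let $B=\{|\sigma|<rv^2\}$ near $0$. Then (4.6) holds because $|\nabla\sigma|^2\le C|\sigma|$. If $V_u=0$, all references to $u$ are omitted. In every case put
$${\cal N}=\{u\in B,\ |z|<v,\ |w|<v\}.$$
We have $|\Delta|\le Cv$ on $\overline{\cal N}$.

{\it Step 3. A boundary value problem.} Use flow box coordinates $(\vartheta,y)$ near $x(0)$, and let $\tau(y)$ be the return time belonging to $f$. Suppose $\zeta\in Y$ starts in the flow box. Put $t_0=0$ and, as long as $y_i$ remains near $0$,
$$\zeta(t_i)=(\vartheta_i,y_i),\qquad t_{i+1}=t_i-\vartheta_i+\tau(y_i).$$
These depend continuously on $\zeta$. By (3.1), $\vartheta_{i+1}=O(\delta)$ and $y_{i+1}=f(y_i)+O(\delta)$. Let $K$ be the integer part of $2T/\tau(0)$. Evaluating a nearby $\delta$-orbit at the times $t_i$ gives points $y_i'=y_i+O(\delta)$ with $\sum_{i\le K}|y'_{i+1}-f(y_i')|=O(\delta)$. So if $i\le K$ and $y_0,\dots,y_i\in\overline{\cal N}$, then
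\begin{equation}
|E(y_{i+1})-E(y_0)|+|E'(y_{i+1})-E'(y_0)|=O(\delta+Tv^L)=o(v^2).
\end{equation}

Let $y(s)=(u(s),z(s),w(s))$ be the polygon with vertices $y(i)=y_i$. Let ${\cal U}\subset Y\times[0,K]$ be the open set of $(\zeta,s)$ such that $\zeta$ starts in the flow box and $y([0,s])\subset{\cal N}$. Fix $a\in V^+$ with $|a|=rv$, and define $\Xi:{\cal U}\to\R^{2n-1}$ by
$$\Xi(\zeta,s)=\big(\vartheta_0,\ z(0),\ w^-(0),\ w^+(s)-a,\ \beta_1(u(0)),\ \beta_2(u(s))\big).$$
In the case of an extremum, replace the last two entries by $u(0)$.

We claim that ${\cal Z}=\Xi^{-1}(0)$ is closed in $Y\times[0,K]$. A limit $(\zeta,s)$ of points of ${\cal Z}$ satisfies the same equations, with $y([0,s])\subset\overline{\cal N}$. We must show that this polygon does not touch $\partial{\cal N}$.

By (4.4) and $w^-(0)=0$, we have $w^-=o(v)$ at all vertices up to $y_{[s]+1}$. The maps $(1-t)I+tA$, $0\le t\le1$, are invertible on $V^+$. So $w^+(s)=a$ gives $|w^+|\le Crv$ at the last two of these vertices. By backward contraction the same holds at all of them. Now (4.5), (4.7) and $z(0)=0$ give $|z|\le Crv$. Then (4.5), (4.7) and $\sigma(u(0))=0$ give $|\sigma(u)|\le Cr^2v^2$ at the vertices, and by (4.3) also on the edges. For small $r$, the polygon can therefore touch $\partial{\cal N}$ only where $u$ lies on a gate.

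By (4.3) and (4.4), an edge meeting the $j$-th gate has $u$-direction $J\nabla\sigma(p_j)+O(r^2v)$. So it crosses $\Gamma_j$ transversally: outwards for an outgoing branch, and inwards for an incoming one. Hence an outgoing gate can be met only at time $s$, and an incoming gate only at time $0$. But $u(s)$ lies on an incoming branch, and $u(0)$ on an outgoing one, while each gate meets only its own branch. This proves the claim.

{\it Step 4. Conclusion.} By excision, the generator of $H^{2n-1}(\R^{2n-1},\R^{2n-1}\setminus\{0\})$ pulls back under $\Xi$ to a class on $Y\times[0,K]$ which vanishes on the complement of ${\cal Z}$. At $s=0$, the map $\Xi$ is the composite of $\ev$ with a map having a single zero, of local degree $\pm1$. So the class restricts to $\pm\ev^*[\Sigma]$ on $Y\times\{0\}$. It remains to show that ${\cal Z}$ does not meet $Y\times\{K\}$.

Suppose $(\zeta,K)\in{\cal Z}$. Since $t_K\ge T$, the whole loop stays near $x$. So $y_i$ is defined for all $i\ge0$. By periodicity, each $y_i$ is within $O(\delta)$ of $g^l(y_j)$ for some $j\le K$ and $0\le l\le k$. As $g$ commutes with $f$, the ratios $|\Delta(y_i)|/v$ are bounded for fixed $r$. By (4.4), the bounded sequence $w_i^+$ satisfies $w^+_{i+1}=Aw_i^++o(v)$, uniformly in $i$. Since $A$ expands $V^+$, this forces $w_K^+=o(v)$. But $|w^+_K|=|a|=rv$, a contradiction. \qed

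\head{Proof of Theorem 1.1.} If $d\ge4$, there are at least four extreme indices, and Corollary 2.5 applies. So let $d\le3$.

The ratios $\omega_i/\omega_j$ are irrational, so there is a $\Q$-linear $\xi$ for which the numbers $c_j=\xi(\omega_j)/\omega_j$ are distinct. Let $c_i$ be one of the two largest or one of the two smallest. There are $\min\{n,4\}$ such indices $i$, and we show that $x_i$ is elliptic for each.

Apply Lemma 2.4 to $\xi-c_i\,{\rm id}$, perturbed slightly so that no term vanishes. The right side of (2.4) has absolute value at least $n-3$, and it has the parity of $n-1$. So $m_i\ge n-3$ and $m_i\equiv n-1$ modulo $2$.

Suppose $x_i$ is not elliptic. Then $m_i<n-1$, so $m_i=n-3$ and all terms on the left of (2.4) have the same sign. Thus $x_i$ is one-sided. Of its four remaining multipliers at least two lie off $\U$, so at most two are roots of unity. Proposition 4.2 now contradicts Proposition 3.2. \qed

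\head{Proof of Theorem 1.2.} By Theorem 2.3(iii), the numbers $1/\hat i(x_j)$ are proportional to the $\omega_j$, and their ratios are irrational. The second assertion is then Corollary 2.5. \qed

\section{Appendix: index iteration formulae}

We recall what is needed from \cite{Lon} and \cite{LoZ}; see also \cite[Section 4]{HuO}. The Maslov-type index $i(x,k)$, the nullity $\nu(x,k)$ and the mean index $\hat i(x)$ are those of the linearized flow of $j^\alpha$, $1<\alpha<2$, along $x$. Its monodromy is the symplectic direct sum of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and the linearized Poincar\'e map. Let $S^\pm$ be its splitting numbers. They satisfy $S^+(1)\ge1$ and $S^+(\mu)=S^-(\bar\mu)$.

Put $\psi(t)=2\lceil t\rceil-2t-1$. This function is $1$-periodic, odd on $\R\setminus\Z$, equal to $-1$ on $\Z$, and tends to $\pm1$ as $t\to0^\pm$. Long's iteration formula can be written as
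\begin{equation}
i(x,k)=k\,\hat i(x)+\sum_{0<\theta<1}S^-(e^{2\pi\sqrt{-1}\theta})\,\psi(k\theta)-S^+(1),
\end{equation}
where $\hat i(x)-2\sum_{0<\theta<1}\theta\,S^-(e^{2\pi\sqrt{-1}\theta})$ is an integer.

The difference $S^-(\mu)-S^+(\mu)$ is the Krein signature of $\mu$, with the convention that $e^{2\pi\sqrt{-1}\theta}$ is Krein positive for the rotation by $2\pi\theta$. Let $e^{2\pi\sqrt{-1}\theta_{x,a}}$, $1\le a\le m_x$, be the Krein positive multipliers on $\U$ which are not roots of unity, listed with multiplicity. Then (5.1) becomes
\begin{equation}
i(x,k)=k\,\hat i(x)+\sum_{a=1}^{m_x}\psi(k\theta_{x,a})+c_x(k),
\end{equation}
where $c_x:\Z\to\Q$ is $M$-periodic and $c_x(k)+c_x(-k)\le-2$.

Finally, every path in ${\rm Sp}(2m)$ satisfies $\hat i-m\le i\le i+\nu\le\hat i+m$. The summand $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ contributes $i=\hat i-1$ and $\nu=1$. Hence
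\begin{equation}
k\,\hat i(x)-n\le i(x,k),\qquad i(x,k)+\nu(x,k)\le k\,\hat i(x)+n-1 .
\end{equation}
The module $C_*(x^k)$ lies in the degrees from $i(x,k)-n$ to $i(x,k)-n+\nu(x,k)$. Together with (5.2), (5.3) and $i(x,l)\ge n$, this gives (2.2) and (2.3).

\begin{thebibliography}{CGGM}

\bibitem[Bra]{Bra} B. Bramham, Periodic approximations of irrational pseudo-rotations using pseudoholomorphic curves. {\it Ann. of Math.} 181 (2015).

\bibitem[Bre]{Bre} G. Bredon, {\it Introduction to Compact Transformation Groups.} Academic Press, 1972.

\bibitem[CGG1]{CGG1} E. \c Cineli, V. Ginzburg and B. G\"urel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.

\bibitem[CGG2]{CGG2} E. \c Cineli, V. Ginzburg and B. G\"urel, On the Hofer--Zehnder conjecture for Reeb flows without symmetry. arXiv:2611.17542.

\bibitem[CGGM]{CGGM} E. \c Cineli, V. Ginzburg, B. G\"urel and M. Mazzucchelli, Invariant sets and hyperbolic closed Reeb orbits. arXiv:2309.04576.

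\bibitem[Con]{Con} C. Conley, {\it Isolated Invariant Sets and the Morse Index.} CBMS Regional Conf. Ser. Math. 38, AMS, 1978.

\bibitem[DDE]{DDE} G. Dell'Antonio, B. D'Onofrio and I. Ekeland, Les syst\`emes hamiltoniens convexes et pairs ne sont pas ergodiques en g\'en\'eral. {\it C. R. Acad. Sci. Paris} 315 (1992).

\bibitem[Eke]{Eke} I. Ekeland, {\it Convexity Methods in Hamiltonian Mechanics.} Springer, 1990.

\bibitem[EkH]{EkH} I. Ekeland and H. Hofer, Convex Hamiltonian energy surfaces and their periodic trajectories. {\it Comm. Math. Phys.} 113 (1987).

\bibitem[GeV]{GeV} V. Gelfreich and A. Vieiro, Interpolating vector fields for near identity maps and averaging. {\it Nonlinearity} 31 (2018).

\bibitem[GGM]{GGM} V. Ginzburg, B. G\"urel and M. Mazzucchelli, On the spectral characterization of Besse and Zoll Reeb flows. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021).

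\bibitem[GrM]{GrM} D. Gromoll and W. Meyer, Periodic geodesics on compact Riemannian manifolds. {\it J. Differential Geom.} 3 (1969).

\bibitem[HLW]{HLW} E. Hairer, C. Lubich and G. Wanner, {\it Geometric Numerical Integration.} 2nd ed., Springer, 2006.

\bibitem[HuO]{HuO} X. Hu and Y. Ou, Stability of closed characteristics on compact convex hypersurfaces in $\R^{2n}$. arXiv:1405.4057.

\bibitem[LLW]{LLW} X. Li, H. Liu and W. Wang, Two irrationally elliptic closed orbits of Reeb flows on the boundary of star-shaped domain in $\R^{2n}$. arXiv:2510.06597.

\bibitem[LiO]{LiO} L. Liu and Y. Ou, Three elliptic closed characteristics on the non-degenerate compact convex hypersurfaces in $\R^6$. arXiv:2603.12656.

\bibitem[Lon]{Lon} Y. Long, {\it Index Theory for Symplectic Paths with Applications.} Birkh\"auser, 2002.

\bibitem[LoZ]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\R^{2n}$. {\it Ann. of Math.} 155 (2002).

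\bibitem[Pri]{Pri} A. O. Prishlyak, Topological equivalence of smooth functions with isolated critical points on a closed surface. {\it Topology Appl.} 119 (2002). arXiv:math/9912004.

\bibitem[She]{She} E. Shelukhin, On the Hofer--Zehnder conjecture. {\it Ann. of Math.} 195 (2022).

\bibitem[Shi]{Shi} T. Shibata, A strictly convex $C^2$ energy hypersurface in $\R^4$ without elliptic Reeb orbits. arXiv:2612.21436.

\bibitem[WHL]{WHL} W. Wang, X. Hu and Y. Long, Resonance identity, stability and multiplicity of closed characteristics on compact convex hypersurfaces. {\it Duke Math. J.} 139 (2007).

\end{thebibliography}
\end{document}
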